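\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={14cm,21cm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bk}[1]{\langle#1\rangle}
\newcommand{\betac}{\beta_{\rm c}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}

\title{The Finite-Volume Aizenman--Higuchi Theorem up to the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the two-dimensional Ising model in a box of radius $n$ with an arbitrary boundary condition, observed in a central window of radius $r$. Coquille and Velenik proved that, at a fixed $\beta>\betac$, one sees a mixture of the two pure phases, with an error of nearly $r/\sqrt n$. We determine how the error depends on all three parameters. The worst-case distance to the mixtures of the $+$ and $-$ measures of the box is of order
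$\min\{1,\ r/n+r\sqrt{(\beta-\betac)/n}\}$.
The upper and lower bounds hold for all $1\le r\le n$, with constants that are uniform down to and including $\beta=\betac$.
\end{abstract}

\keywords{Ising model -- Gibbs states -- near-critical regime -- fermionic observables}

\maketitle

\section{Introduction and results}

Let $\Omega=\{-1,1\}^{\bbZ^2}$, $\La_r=[-r,r]^2\cap\bbZ^2$ and $\La_r(y)=y+\La_r$. For a finite set $\La$, a \textsf{boundary condition} $\omega\in\Omega$ and $\beta\ge0$, the Ising measure $\mu^\omega_{\La}$ lives on the configurations equal to $\omega$ off $\La$. It gives them weights proportional to $\exp(\beta\sum\sigma_i\sigma_j)$, the sum running over the nearest-neighbor pairs that meet $\La$. We write $\bk{\cdot}^\omega_\La$ for its expectation, and $\calF_\La$ for the $\sigma$-algebra generated by the spins in $\La$. The constant boundary conditions give the measures $\mu^\pm_\La$, whose limits are the \textsf{pure phases} $\mu^\pm_\beta$. These differ exactly when $\beta>\betac=\frac12\log(1+\sqrt2)$. A function is \textsf{even} or \textsf{odd} according to its behavior under $\sigma\mapsto-\sigma$.

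Aizenman~\cite{Aiz} and Higuchi~\cite{Hig} showed that every infinite-volume Gibbs measure is a mixture of $\mu^+_\beta$ and $\mu^-_\beta$. Coquille and Velenik~\cite{CV} made this quantitative. For fixed $\beta>\betac$ and $\delta<\frac12-\xi$, they proved that the restriction of $\mu^\omega_{\La_n}$ to $\La_{n^\xi}$ is within $C(\beta)n^{-\delta}$ of such a mixture, once $n\ge n_0(\beta,\xi,\delta)$. They also gave a lower bound of order $n^{-1/2}$ for a fixed local function, and observed that more care would remove the loss in the exponent. A bound with exponent close to $\frac12$ was then obtained for the Potts model in~\cite{CDIV}, and Glazman and Manolescu~\cite{GM} gave a qualitative treatment of planar random-cluster and Potts models.

The estimates of~\cite{CV,CDIV} treat the correlation length as a constant. They carry no information when $\beta$ approaches $\betac$ as $n$ grows, and the exclusion of $\betac$ is pointed out in~\cite{CV} as the drawback of the method. Below the correlation length, the closest results are the energy asymptotics of Hongler and Smirnov~\cite{HS} and the mixing estimates of Duminil-Copin and Manolescu~\cite{DCM}. Together they show that a random-cluster boundary condition changes the edge configuration in $\La_r$ by $O(r/n)$.

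\medskip
In this paper we find the order of the error in all regimes at once.
\begin{itemize}
\item The estimate is uniform up to the critical point, where it remains true. It \emph{improves} as $\beta\downarrow\betac$.
\item It holds for every window, with no loss in the exponents, and with one explicit mixing coefficient for all windows.
\item It is matched by a lower bound for every $r$, $n$ and $\beta$.
\end{itemize}

Fix any $\beta_1>\betac$. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, depend on $\beta_1$ only. Set
\[
\alpha^{n,\omega}=\frac12\Bigl(1+\frac{\bk{\sigma_0}^\omega_{\La_n}}{\bk{\sigma_0}^+_{\La_n}}\Bigr),
\qquad
\epsilon_\beta(r,n)=\min\Bigl\{1,\ \frac rn+r\sqrt{\frac{\beta-\betac}{n}}\Bigr\}.
\]
By the FKG inequality, $\alpha^{n,\omega}\in[0,1]$.

\begin{theorem}\label{thm}
Let $\beta\in[\betac,\beta_1]$, $1\le r\le n$ and $\omega\in\Omega$. For every $\calF_{\La_r}$-measurable function $f$,
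\[
\bk{f}^\omega_{\La_n}=\alpha^{n,\omega}\bk{f}^+_{\La_n}+(1-\alpha^{n,\omega})\bk{f}^-_{\La_n}+O\bigl(\|f\|_\infty\,\epsilon_\beta(r,n)\bigr).
\]
\end{theorem}

Passing to the pure phases gives the following statement. It contains the theorem of~\cite{CV}, together with the endpoint $\delta=\frac12-\xi$.

\begin{corollary}\label{cor}
If moreover $r\le n/2$, then
\begin{multline*}
\bigl|\bk{f}^\omega_{\La_n}-\alpha^{n,\omega}\bk{f}^+_{\beta}-(1-\alpha^{n,\omega})\bk{f}^-_{\beta}\bigr|\\
\le C\|f\|_\infty\Bigl(r\sqrt{\frac{\beta-\betac}{n}}+\Bigl(\frac rn\Bigr)^{1/8}e^{-c(\beta-\betac)n}\Bigr).
\end{multline*}
\end{corollary}

Theorem~\ref{thm} cannot be improved for any value of the parameters, whatever the choice of the coefficient.

\begin{proposition}\label{prop}
Let $\beta\in[\betac,\beta_1]$ and $1\le r\le n$. There are $\omega\in\Omega$ and an even $\calF_{\La_r}$-measurable function $f$, with $\|f\|_\infty\le1$, such that
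\[
\inf_{\alpha}\bigl|\bk{f}^\omega_{\La_n}-\alpha\bk{f}^+_{\La_n}-(1-\alpha)\bk{f}^-_{\La_n}\bigr|\ge c\,\epsilon_\beta(r,n).
\]
\end{proposition}

\section{Remarks and open problems}

\paragraph{\bf The two regimes}
Let $L\asymp(\beta-\betac)^{-1}$ be the correlation length. For $n\ge L$ the error is $r/\sqrt{nL}$. When $r\ge L$, this is the chance that an interface with fluctuations $\sqrt{nL}$ meets the window. For $n\le L$ the error is $r/n$. In this regime the boundary condition changes the law in the window by as much as $(r/n)^{1/8}$, but almost all of the change is accounted for by the single number $\bk{\sigma_0}^\omega_{\La_n}$. This is why Theorem~\ref{thm} is stated with $\mu^\pm_{\La_n}$.

\medskip
\paragraph{\bf Other domains}
By the Markov property, both upper bounds hold for the measure in any $\La\supset\La_n$, with $\alpha^{n,\omega}$ replaced by its average.

\medskip
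\paragraph{\bf The method}
Unlike~\cite{CV}, we never show that only one interface comes near the center. We use instead a mean-value formula for the fermion of Kadanoff and Ceva~\cite{KC}. It plays the role of the Simon--Lieb inequality~\cite{Sim}, without losing powers of $L$. After that, it is enough to know that interfaces occupy a volume of surface order.

Several ingredients are borrowed. The random-cluster estimates come from~\cite{DHN,DCM}, and the uniform Ornstein--Zernike bounds from D'Alimonte and Manolescu~\cite{DM}. Lemma~\ref{lem:surface} and the conditioning on boundary clusters are close to arguments of~\cite{CDIV}. Lemma~\ref{lem:one} adapts Smirnov's function $H$ and its regularity theory~\cite{Smi,CS,Che}. The reflection in Lemma~\ref{lem:branch} is due to Chelkak, Hongler and Izyurov~\cite{CHI}. Uniqueness at $\betac$ is contained in these inputs, so we do not reprove it.

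\medskip
\paragraph{\bf Open problems}
We do not treat the limit $\beta\to\infty$, in which horizontal interfaces freeze. We expect that Theorem~\ref{thm} holds with absolute constants if $\beta-\betac$ is replaced by the stiffness of a horizontal interface. It would also be interesting to find the near-critical analogue for the Potts model with three or four states, where no free fermion is available.

\section{Proof of the main result}

The notation and tools used below are in Appendix~\ref{app}, which is best read first. The quantities in Theorem~\ref{thm} and Proposition~\ref{prop} are continuous in $\beta$, so we assume $\beta>\betac$. Put
\[
L=\lceil\eps_0/(\beta-\betac)\rceil,
\]
where $\eps_0$ is the small constant fixed in Lemma~\ref{lem:branch}. Then
\[
\epsilon_\beta(r,n)\asymp\min\bigl\{1,\ r/\sqrt{n\min(n,L)}\bigr\}.
\]
We ignore integer parts in the radii of boxes. We treat first the case $n\le L$, then the case $r\ge L$. The Markov property joins the two.

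\subsection{Below the correlation length, only the magnetization is remembered}

\begin{lemma}\label{lem:even}
If $100r\le n\le L$, then for all $\omega,\eta\in\Omega$,
\[
\frac{\mu^\omega_{\La_n}(\sigma=\pm\eta\text{ on }\La_r)}{\mu^+_{\La_n}(\sigma=\pm\eta\text{ on }\La_r)}=1+O(r/n).
\]
\end{lemma}

\begin{proof}
There is nothing to prove for bounded $n$, and the claim passes to smaller windows. So we may assume $r\ge20$. We apply Lemma~\ref{lem:cross} with $\rho=r$ and $x^{00}\equiv e^{-2\beta}$.

The outer modification inserts $\sigma^*_B$, that is, imposes $\omega$. The inner one sets $x_e=0$ in $\La_r$, and inverts $x_e$ on the edges leaving $\La_r$ from a vertex where $\eta=-1$. This is a disorder insertion in a ferromagnet. After the change of variables $\sigma\mapsto\eta\sigma$ in $\La_r$, the cross-ratio is seen to be the ratio in the statement.

By~\eqref{eq:apriori}, $Q_2=O(1/r)$ on $r$-pairs and $Q_1=O(1/n)$ on $(n/8)$-pairs. The components of $Q_1$ are massive harmonic in each variable. Two applications of the maximum principle give $Q_1=O(1/n)$ on $\La_{n/4}\times\La_{n/4}$, and Lemma~\ref{lem:cross} concludes.
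\end{proof}

\begin{lemma}\label{lem:odd}
Let $r\le n\le L$, and let $f$ be odd and $\calF_{\La_r}$-measurable, with $\|f\|_\infty\le1$. Then
\[
\bk{f}^\omega_{\La_n}=\bk{f}^+_{\La_n}\,\frac{\bk{\sigma_0}^\omega_{\La_n}}{\bk{\sigma_0}^+_{\La_n}}+O(r/n).
\]
\end{lemma}

\begin{proof}
We may assume that $r\ge20$ and that $n/r$ is large. Let $\bk\cdot$ be the flip-symmetric Edwards--Sokal measure on $G_n$, and $n'=n/100$. By Lemma~\ref{lem:even}, $\mu^\omega_{\La_n}$ has a bounded density with respect to $\bk\cdot$ on $\calF_{\La_{n'}}$. By the Markov property, this density depends only on the spins of the inner boundary $\partial\La_{n'}$. Call $g$ its odd part. We must prove
\begin{equation}\label{eq:oddgoal}
\bk{fg}=\frac{\bk{f\sigma_\partial}\bk{\sigma_0g}}{\bk{\sigma_0\sigma_\partial}}+O(r/n).
\end{equation}

Let $\rho=M_0r$ and $R=n'/M_0$, with $M_0$ as in~\eqref{eq:ncr}. Let $\zeta$ be the configuration of the edges of $\La_\rho$, and $\xi$ that of the edges not in $\La_R$. Given $\zeta$, average $f$ over the signs of the clusters that miss $\partial\La_\rho$. The result is an odd function of the signs of the $N$ clusters of $\zeta$ joining $\La_r$ to $\partial\La_\rho$. Choose a vertex of $\partial\La_\rho$ in each of these clusters, and expand this function as $\sum_I\hat f(\zeta,I)\sigma_I$. Here $I$ runs over odd sets of chosen vertices, and $\sum_I|\hat f(\zeta,I)|\le2^N$.

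In the same way, $g$ gives $\sum_J\hat g(\xi,J)\sigma_J$, with $\sum_J|\hat g(\xi,J)|\le C2^{N'}$, where $N'$ counts the clusters of $\xi$ joining $\partial\La_{n'}$ to $\La_R$. The signs we averaged over are independent of each other and of the remaining ones. So these expansions may be substituted in all the expectations in~\eqref{eq:oddgoal}. We claim that
\begin{equation}\label{eq:oddratio}
\bk{\sigma_I\sigma_J\mathbf 1_\zeta\mathbf 1_\xi}=\frac{\bk{\sigma_I\sigma_\partial\mathbf 1_\zeta}\,\bk{\sigma_0\sigma_J\mathbf 1_\xi}}{\bk{\sigma_0\sigma_\partial}}\,\bigl(1+O(r/n)\bigr).
\end{equation}

All four expectations are positive, and they form a cross-ratio. The weights $x^{00}$ encode the insertion $\sigma_0\sigma_\partial$. The outer modification sets $x_e=0$ on the open edges of $\xi$, sets $x_e=1$ on the closed ones, and inserts $\sigma_\partial\sigma_J$. The inner modification does the same with $\zeta$ and $\sigma_0\sigma_I$.

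By~\eqref{eq:apriori}, $Q_2=O(1/\rho)$ on $\rho$-pairs and $Q_1=O(1/R)$ on $(R/8)$-pairs. Lemma~\ref{lem:branch} then gives $Q_1=O(1/R)$ on $\rho$-pairs. So~\eqref{eq:oddratio} follows from Lemma~\ref{lem:cross}.

It remains to sum the errors. By~\eqref{eq:ncr} and~\eqref{eq:arm},
\begin{gather*}
\sum_{\zeta,I}|\hat f(\zeta,I)|\,\bk{\sigma_I\sigma_\partial\mathbf 1_\zeta}\le\phi(2^N)\le C,\\
\sum_{\xi,J}|\hat g(\xi,J)|\,\bk{\sigma_0\sigma_J\mathbf 1_\xi}\le C\phi\bigl(2^{N'};\,0\lra\partial\La_R\bigr)\le Cn^{-1/8}.
\end{gather*}
Since $\bk{\sigma_0\sigma_\partial}\ge cn^{-1/8}$, we obtain~\eqref{eq:oddgoal}.
\end{proof}

\subsection{Above the correlation length, boundary clusters miss a given block}

In this subsection $n\ge L$. Paths and clusters are those of the dual configuration, whose law is $\bfP=\phi^*(\,\cdot\mid\calE_B)$. Tile the plane by squares of side $L$, called \textsf{blocks}.

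\begin{lemma}\label{lem:surface}
Fix $\delta\in(0,\frac1{20}]$. Let $N$ be the number of blocks that meet both $\La_{3n/4}$ and an open path of diameter at least $\delta n$. Then $\bfE[N^2]\le C_\delta(n/L)^2$.
\end{lemma}

\begin{proof}
We may assume that $n/L$ is large. The variable $N$ depends only on the edges in $\La_{7n/8}$. Let $\calE^1\supset\calE_B$ be the event that $\calE_B$ holds once all these edges are opened. It is increasing and depends only on the other edges.

If $\calE^1$ occurs and an open circuit surrounds $\La_{7n/8}$, then $\calE_B$ occurs. By the crossing estimates at scale $L$ and FKG, such a circuit has probability at least $e^{-Cn/L}$. Hence $\phi^*(\calE^1)\le e^{Cn/L}\phi^*(\calE_B)$, and
\[
\bfP(N\ge j)\le e^{Cn/L}\,\sup\,\phi^*(N\ge j\mid\text{edges outside }\La_{7n/8}).
\]

Now tile the plane by squares of side $ML$. Call a square bad if it is connected to the boundary of the concentric square of side $3ML$. By~\eqref{eq:exp}, any $i$ given squares are all bad with conditional probability at most $(Ce^{-cM})^{i/9}$.

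The squares visited by a path of diameter $\delta n$ are bad. Such a path also meets a fixed grid of lines of mesh $\delta n/2$, which occupies $O(n/L)$ squares. So, if $N\ge j$, there is a connected set made of the squares of the grid and of $i\ge cj/M^2$ bad squares, some of which may lie on the grid. There are at most $C^{i+Cn/L}$ choices for a given $i$. For $M$ large, we conclude that $\bfP(N\ge j)\le e^{Cn/L-cj}$, which proves the lemma.
\end{proof}

For a box $W$, we say that $W$ is \textsf{closed} if all the dual edges crossing its edges are closed. Set
\[
\Psi(W)=1-\frac{\phi^*(\calE_B\mid W\text{ closed})}{\phi^*(\calE_B)}.
\]

\begin{lemma}\label{lem:psi}
Fix $M\ge20$. If $y\in\La_{n/2}$ and $W=\La_{ML}(y)\subset\La_n$, then $\Psi(W)\le C_M\sqrt{L/n}$.
\end{lemma}

\begin{proof}
We may assume that $n/L$ is large in terms of $M$. Let $\Gamma$ and $\Gamma^\omega$ correspond to the boundary conditions $+$ and $\omega$, and let $Q_1=\Gamma^\omega-\Gamma$. The number $1-\Psi(W)$ is a cross-ratio whose inner modification sets $x_e=0$ in $W$. By~\eqref{eq:apriori} and Lemma~\ref{lem:cross}, it is enough to show that
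\begin{equation}\label{eq:Qgoal}
|Q_1(t,t')|\le CL^{-1}\sqrt{L/n}\qquad\text{for all corners }t,t'\text{ in }\La_{7ML}(y).
\end{equation}

Fix a small $\delta$. Apply~\eqref{eq:cauchy} with two boxes centered at $y$, and average their radii over $[\delta n,2\delta n]$ and $[3\delta n,4\delta n]$ respectively. This gives
\begin{equation}\label{eq:mean}
|Q_1(t,t')|\le\frac C{n^2}\sum_{z,w}\ \sum_{z'\sim z,\,w'\sim w}|\Gamma(t,z')|\,|Q_1(z,w)|\,|\Gamma(w',t')|,
\end{equation}
where $z$ and $w$ run over the two annuli and $\sim$ denotes adjacency.

We bound the factors with Lemma~\ref{lem:dom}, applied in $G_n^*$ with $\ell=L$. Correlations in $G_n^*$ are at most $K$, so~\eqref{eq:OZ} gives
\begin{equation}\label{eq:outerfactors}
|\Gamma(t,z')|\le CL^{-1}\sqrt{L/n}\;e^{-\tau(z-y)},\qquad|\Gamma(w',t')|\le CL^{-1}\sqrt{L/n}\;e^{-\tau(w-y)}.
\end{equation}

For the middle factor, let $u,u'$ be the faces of $z,w$. In the infinite-volume dual measure, condition on the clusters that leave $G_n^*$. By monotonicity, $K(u-u')-\phi^*(u\lra u')$ is at most the probability that both $u$ and $u'$ belong to such clusters. By~\eqref{eq:arm} and~\eqref{eq:exp}, this is at most $CL^{-1/4}e^{-cn/L}$, with $c$ independent of $\delta$. Since $\tau(u-u')\le C\delta n/L$, we may fix $\delta$ so that $\phi^*(u\lra u')\ge\frac12K(u-u')$. Lemma~\ref{lem:dom} and~\eqref{eq:OZ} now give
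\begin{equation}\label{eq:middle}
|\Gamma^\omega(z,w)|\le CL^{-1}\sqrt{n/L}\;e^{\tau(z-w)}\,\bfP\bigl(\La_L(u)\lra\La_L(u')\bigr).
\end{equation}
The same holds for $\Gamma$, with $B=\varnothing$.

Insert~\eqref{eq:outerfactors} and~\eqref{eq:middle} in~\eqref{eq:mean}. Since $\tau$ is a norm, the product of the three exponentials is at most $1$. By Lemma~\ref{lem:surface}, the sum of the connection probabilities over $z$ and $w$ is at most $CL^4(n/L)^2$. Therefore
\[
|Q_1(t,t')|\le Cn^{-2}\cdot L^{-3}\sqrt{L/n}\cdot L^2n^2,
\]
which is~\eqref{eq:Qgoal}.
\end{proof}

Let $\calC$ be the union of the clusters that meet the boundary of $G_n^*$.

\begin{lemma}\label{lem:hit}
For $y\in\La_{n/4}$, the probability $p(y)=\bfP(\calC\text{ meets }\La_L(y))$ is at most $C\sqrt{L/n}$.
\end{lemma}

\begin{proof}
Again we may assume that $n/L$ is large. Let $y\in\La_{n/2}$ and $W=\La_{ML}(y)$. Let $\calE^0\subset\calE_B$ be the event that $\calE_B$ still holds when $W$ is closed. By monotonicity, $\phi^*(\calE_B\mid W\text{ closed})\le\phi^*(\calE^0)$. Hence $\bfP(\calE_B\setminus\calE^0)\le\Psi(W)$.

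The event that $\calE^0$ occurs and $\calC$ reaches $W$ depends only on the edges outside $W$. Given these edges, a path goes from the boundary of $W$ to $\La_L(y)$ with probability at most $Ce^{-cM}$, by~\eqref{eq:exp}. Thus
\[
p(y)\le\Psi(W)+CM^2e^{-cM}\max_{y'\in W}p(y').
\]
Fix $M$ so that the last coefficient is at most $\frac12$. Starting from $y\in\La_{n/4}$, we can iterate this inequality $cn/L$ times. Lemma~\ref{lem:psi} then gives $p(y)\le C\sqrt{L/n}+2^{-cn/L}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm} and Corollary~\ref{cor}}

For a signed measure $\nu$, let $\|\nu\|_r$ be the supremum of $|\nu(f)|$ over $\calF_{\La_r}$-measurable $f$ with $\|f\|_\infty\le1$.

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\nu=\mu^\omega_{\La_n}-\alpha^{n,\omega}\mu^+_{\La_n}-(1-\alpha^{n,\omega})\mu^-_{\La_n}$. Note that $\nu(1)=\nu(\sigma_0)=0$.

\smallskip\noindent\emph{Case 1: $n\le L$.}
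Split $f$ into its even and odd parts. By Lemmas~\ref{lem:even} and~\ref{lem:odd}, there are numbers $t_0,t_1$, independent of the boundary condition, such that
\begin{equation}\label{eq:ranktwo}
\bigl|\bk f^{\omega'}_{\La_n}-t_0-t_1\bk{\sigma_0}^{\omega'}_{\La_n}\bigr|\le C\|f\|_\infty\,r/n\qquad\text{for all }\omega'\in\Omega.
\end{equation}
Taking $\omega'=\omega,+,-$ gives $\|\nu\|_r\le Cr/n$.

\smallskip\noindent\emph{Case 2: $r\ge L$.}
We may assume $r\le n/2$. Let $d$ be the distance from the origin to $\calC$. The boundary of $\La_t$ is covered by $O(t/L)$ boxes of radius $L$ when $t\ge L$. So Lemma~\ref{lem:hit} gives
\[
\bfP(d\le t)\le Ct/\sqrt{nL}\qquad(t\ge L),
\]
the bound being trivial for $t>n/4$. Summing over $t\in L\mathbb N$, we also get $\bfE[e^{-cd/L}]\le C\sqrt{L/n}$.

Condition on $\calC$, and suppose $d>4r$. The primal edges along $\calC$ are open and surround the origin, so their endpoints carry a common spin. Given this spin, the spins inside have law $\mu^+_\La$ or $\mu^-_\La$ for some $\La\supset\La_{d-2}$. By~\eqref{eq:relax}, there is $\alpha'\in[0,1]$ with
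\begin{multline*}
\bigl\|\mu^\omega_{\La_n}-\alpha'\mu^+_{\La_n}-(1-\alpha')\mu^-_{\La_n}\bigr\|_r\\
\le2\bfP(d\le4r)+C\bfE[e^{-cd/L}]+Ce^{-cn/L}\le\frac{Cr}{\sqrt{nL}}.
\end{multline*}
Test this against the function $\sigma\mapsto\bk{\sigma_0}^\sigma_{\La_{L-1}}$, which is bounded by $CL^{-1/8}$. Since $\bk{\sigma_0}^+_{\La_n}\ge cL^{-1/8}$, we find $|\alpha'-\alpha^{n,\omega}|\le Cr/\sqrt{nL}$. Hence $\|\nu\|_r\le Cr/\sqrt{nL}$.

\smallskip\noindent\emph{Case 3: $r<L<n$.}
Take $t_0,t_1$ from~\eqref{eq:ranktwo} for the box $\La_L$. By the Markov property, $\nu(f)$ is the integral of $\bk f^{\omega'}_{\La_L}-t_0-t_1\bk{\sigma_0}^{\omega'}_{\La_L}$ against $\nu(d\omega')$. With Case 2,
\[
\|\nu\|_r\le C\,\frac rL\,\|\nu\|_{L+1}\le\frac{Cr}{\sqrt{nL}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here we allow $\beta=\betac$, with $L=\infty$. The term $r/n$ is bounded by a constant times the error in the corollary. So it suffices to prove
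\[
\|\mu^+_{\La_n}-\mu^+_\beta\|_r\le C(r/n)^{1/8}e^{-cn/L}.
\]
Suppose $n\le L$. An odd function bounded by $1$ has $|\bk f^+_{\La_n}|\le\phi(\La_r\lra\partial)\le C(r/n)^{1/8}$. By Theorem~\ref{thm}, all the measures $\mu^\omega_{\La_n}$ are therefore within $C(r/n)^{1/8}$ of each other on $\La_r$, and $\mu^+_\beta$ is a mixture of them.

If $r\ge L$, use~\eqref{eq:relax} and decrease $c$. If $r<L<n$, apply~\eqref{eq:relax} on $\La_{L+1}$ and then the first case in $\La_L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

Let $\ell=\min(n,L)$. Let $\Delta$ be the supremum of $|\bk f^\omega_{\La_n}-\bk f^+_{\La_n}|$ over all $\omega$ and all even $\calF_{\La_r}$-measurable $f$ with $\|f\|_\infty\le1$. Since $\Delta$ increases with $r$, it is enough to prove $\Delta\ge cr/\sqrt{n\ell}$ when $r\le\max(1,c_1\sqrt{n\ell})$, for some small $c_1$. We do so by using two distant fermions as a signed boundary condition.

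\medskip\noindent\emph{Step 1: a test function.}
Let $O_v=\exp\bigl(-2\beta\sigma_v(\sigma_{v+e_1}+\sigma_{v-e_2})\bigr)$. This even local function equals $\chi_{v^\nearrow}\chi_{v^\swarrow}$ up to sign. We claim that, for all $R\ge2$ and all $\omega$,
\begin{equation}\label{eq:energy}
\sum_{v\in\La_{R/2}}\bigl|\bk{O_v}^\omega_{\La_R}-\bk{O_v}^+_\beta\bigr|\le CR.
\end{equation}
If $R\le10L$, each term is $O(1/R)$, by Lemma~\ref{lem:even} in a box centered at $v$.

Otherwise, let $d(v)$ be the distance from $v$ to $\calC$, now defined in $\La_R$. Conditioning on $\calC$ as in Case 2, we see that even functions on $\La_{L+1}(v)$ bounded by $1$ have expectations within $C\bfE[e^{-cd(v)/L}]$ of those under $\mu^+_\beta$. By Lemma~\ref{lem:even} in $\La_L(v)$, the term of index $v$ is then at most $CL^{-1}\bfE[e^{-cd(v)/L}]$. The sum is at most $CL\,\bfE[N+1]$, with $N$ as in Lemma~\ref{lem:surface} for $\delta=\frac1{20}$. This proves~\eqref{eq:energy}.

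For any signs $\eps_v$, set
\[
h=\sum_{v\in\La_{r/4}}\eps_v\bigl(O_v-\bk{O_v}^+_\beta\bigr).
\]
For $r\ge4$, the function $\sigma\mapsto\bk h^\sigma_{\La_{r-1}}$ is even, $\calF_{\La_r}$-measurable and bounded by $Cr$. For $r<4$, the same is true of $h$ itself. Thus $|\bk h^\omega_{\La_n}-\bk h^+_{\La_n}|\le Cr\Delta$ for all $\omega$. As $\bk h^+_\beta=0$ is an average of the numbers $\bk h^\omega_{\La_n}$, we get
\begin{equation}\label{eq:hbound}
|\bk h^\omega_{\La_n}|\le Cr\Delta\qquad\text{for all }\omega.
\end{equation}

\noindent\emph{Step 2: the upper bound.}
From now on, $\bk\cdot$ and $\Gamma$ refer to $\mu^+_\beta$, obtained as a limit of finite volumes. Let $m=10n$, $z=(m,m)^\swarrow$ and $w=(-m,-m)^\nearrow$. Join their faces $u,u'$ by a disorder line avoiding $\La_{n+2}$.

Let $\mathbf 1_\eta$ be the indicator that $\sigma=\pm\eta$ on $\La_{n+1}$. As in the proof of Lemma~\ref{lem:even}, it amounts to a disorder insertion in a ferromagnet. Lemma~\ref{lem:dom}, in the dual of this ferromagnet, gives
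\[
|\bk{\chi_z\chi_w\mathbf 1_\eta}|\le C\ell^{-3/4}\bk{\sigma^*_u\sigma^*_{u'}\mathbf 1_\eta}.
\]
In $\bk{\chi_z\chi_wh}$ we may replace $h$ by the even function $\bk h^\sigma_{\La_n}$. Summing over $\eta$, and using~\eqref{eq:hbound} and~\eqref{eq:OZ},
\begin{equation}\label{eq:up}
|\bk{\chi_z\chi_wh}|\le Cr\Delta\,\ell^{-3/4}K(u-u')\le\frac{Cr\Delta\,\kappa^{2m}}{\sqrt{n\ell}}.
\end{equation}

\noindent\emph{Step 3: the lower bound.}
Put $\gamma=\kappa^m/\sqrt{n\ell}$. By~\eqref{eq:explicit} and translation invariance,
\[
|\Gamma(z,0^\nearrow)|=|\Gamma(w,0^\swarrow)|\ge c\gamma,\qquad\Gamma(w,0^\nearrow)=0.
\]
We extend this to nearby points. Let $F(v)=\kappa^{(v_1+v_2)/2}\,\Gamma(z,v^\nearrow)$. By symmetry and convexity, $\tau(x)\ge\frac12(x_1+x_2)\tau(1,1)$. So Lemma~\ref{lem:dom} and~\eqref{eq:OZ} give $|F|\le C\gamma$ on $\La_n$.

By~\eqref{eq:massive}, $F$ is harmonic for the walk with steps $+e_i$ of probability $k^2/2$ and steps $-e_i$ of probability $s^2/2$. Its drift is $O(1/L)$. Run its lazy version for $T=\lfloor\theta n\ell\rfloor$ steps, with $\theta$ small. Started in $\La_{n/2}$, it leaves $\La_n$ with probability $O(\theta)$, by Kolmogorov's inequality. Its laws at time $T$ from $0$ and from $v$ differ by $O(|v|/\sqrt T)$ in total variation. Hence $F(v)=F(0)+O(\theta\gamma)$ for $|v|\le\theta\sqrt T$.

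The same argument applies to $\Gamma(z,v^\swarrow)$. It also applies to $\Gamma(w,v^\nearrow)$ and $\Gamma(w,v^\swarrow)$, with the opposite exponential factor. For $\theta$ and then $c_1$ small, the Pfaffian formula gives, for all $v\in\La_{r/4}$,
\[
\bigl|\bk{\chi_z\chi_w(O_v-\bk{O_v})}\bigr|\ge|\Gamma(z,v^\nearrow)\Gamma(w,v^\swarrow)|-|\Gamma(z,v^\swarrow)\Gamma(w,v^\nearrow)|\ge c\gamma^2.
\]
With suitable signs $\eps_v$, we get $|\bk{\chi_z\chi_wh}|\ge cr^2\gamma^2$. Comparing with~\eqref{eq:up} yields $\Delta\ge cr/\sqrt{n\ell}$.\qed

\appendix
\section{Some tools}\label{app}

The first two subsections recall known results, and the last three contain proofs. Whenever a scale is allowed to be as large as $ML$, the constants may depend on $M$.

\subsection{Random-cluster estimates}

A \textsf{ferromagnet} is a finite planar graph with couplings $J_e\in[0,\infty]$. Its dual has couplings given by $e^{-2J^*_e}=\tanh J_e$. It is \textsf{regular} in a region if it coincides there with the square lattice with all couplings equal to $\beta$, or all equal to $\beta^*$.

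We write $\bk\cdot$ for its flip-symmetric Ising measure and $\phi$ for its random-cluster measure. Then $\bk{\sigma_A}=\phi(\calE_A)$, where $\calE_A$ is the increasing event that every cluster contains an even number of points of $A$.

Let $G_n$ be obtained from $\bbZ^2$ by merging all the vertices outside $\La_n$ into one vertex $\partial$. Its dual $G_n^*$ is a square grid, with random-cluster measure $\phi^*$. Let $B$ be the set of boundary vertices of $G_n^*$ at which $\omega$ changes sign. In the Edwards--Sokal coupling of $\mu^\omega_{\La_n}$, the dual configuration has law $\phi^*(\,\cdot\mid\calE_B)$.

We use the following facts, which hold in regular regions uniformly in the configuration elsewhere.
\begin{itemize}
\item At scales up to $ML$, open and dual crossings of rectangles and circuits in annuli, of fixed shape and at a proportional distance from the boundary of the region, have probability at least $c$ \cite[Theorem~2.1]{DCM}.

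\item For $1\le r\le R\le ML$, by~\cite{DHN} and \cite[Theorem~1.4]{DCM},
\begin{equation}\label{eq:arm}
\phi(\La_r\lra\partial\La_R)\le C(r/R)^{1/8},\qquad\phi(0\lra\partial\La_R)\asymp R^{-1/8},
\end{equation}
the lower bound requiring regularity in $\La_{2R}$ or a wired boundary. Also, $\bk{\sigma_0}^+_\beta\asymp L^{-1/8}$~\cite{MW}.

\item At inverse temperature $\beta^*$, by \cite[Proposition~2.13]{DCM},
\begin{equation}\label{eq:exp}
\phi(\La_R\lra\partial\La_{2R})\le Ce^{-cR/L}.
\end{equation}

\item Let $K(x)=\bk{\sigma_0\sigma_x}_{\beta^*}$ be the infinite-volume dual two-point function. Its rate of decay $\tau$ is a norm, and $e^{-\tau(1,1)}=\kappa$, where $\kappa=\sinh^{-2}(2\beta)$~\cite{MW}. In particular $\tau(x)\asymp|x|/L$. One has $K(x)\asymp|x|^{-1/4}$ for $1\le|x|\le ML$. By \cite[Theorem~1.1]{DM}, uniformly in $\beta\in(\betac,\beta_1]$ and $|x|\ge L$,
\begin{equation}\label{eq:OZ}
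K(x)\asymp L^{-1/4}\,(L/|x|)^{1/2}\,e^{-\tau(x)}.
\end{equation}
\end{itemize}

We record two standard consequences. Let $N_{\rm cr}$ be the number of clusters of the configuration in $\La_R\setminus\La_r$ that cross this annulus, where $2r\le R\le ML$. Exploring them one at a time gives
\begin{equation}\label{eq:ncr}
\phi(N_{\rm cr}\ge j\mid\text{edges outside the annulus})\le\theta^j,
\end{equation}
with $\theta<1$. There is a constant $M_0$ such that one can take $\theta=\frac14$ if $M_0r\le R\le L$.

Next, by~\eqref{eq:exp}, under $\mu^+_\beta$ a circuit of $+$ spins surrounds $\La_{R/2}$ in $\La_R$, except with probability $Ce^{-cR/L}$. The monotone coupling then gives
\begin{equation}\label{eq:relax}
\|\mu^+_\La-\mu^+_\beta\|_{R/2}\le Ce^{-cR/L}\qquad\text{whenever }\La\supset\La_R.
\end{equation}

\subsection{Fermions}

For a planar graph with real edge weights $x_e$, let $P(x)=\sum_\sigma\prod x_e$, the product running over the edges whose endpoints have different spins. A ferromagnet has $x_e=e^{-2J_e}$.

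Inserting $\sigma_A$ changes the sign of $x_e$ along paths pairing the vertices of $A$. For an even set $U$ of faces, the \textsf{disorder variable} $\sigma^*_U$ changes the sign of $J_e$ across dual paths pairing the faces of $U$. This inverts $x_e$, up to a constant factor in $P$. Duality exchanges $\sigma$ and $\sigma^*$, and preserves mixed correlations up to sign. On $G_n$, the boundary condition $\omega$ is the insertion $\sigma^*_B$.

A \textsf{corner} $z=(v,u)$ is a vertex together with an incident face, and $\chi_z=\sigma_v\sigma^*_u$. Give signs $\eps(z,z')$ to the pairs of adjacent corners, so that their product around each vertex, face and edge is $-1$. Put $k_e=(1-x_e^2)/(1+x_e^2)$ and $s_e=2x_e/(1+x_e^2)$. A real function $X$ on corners \textsf{propagates} at an edge $e$ if each of the four corners $z$ at $e$ satisfies
\begin{equation}\label{eq:prop}
X(z)=k_e\,\eps(z,z')X(z')+s_e\,\eps(z,z'')X(z''),
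\end{equation}
where $z'$ shares its face with $z$ and $z''$ shares its vertex. These equations say that two opposite corners are obtained from the other two by an orthogonal map.

Assign each corner to the edge that follows it counterclockwise around its vertex, and write the corresponding equations as $DX=0$. The matrix $I-D$ is orthogonal, and each row of $D$ involves a single weight. We use three classical facts; see~\cite{KC}, \cite[Section~3]{CCK}, \cite[Section~3.1]{Cim} and~\cite{ADTW}.
\begin{itemize}
\item (Kac--Ward formula.) $\det D$ equals $P(x)^2/\prod_e(1+x_e^2)$, times a nonzero constant depending only on the graph.
\item Suppose the weights encode an insertion $\calO$ in a ferromagnet, with $\bk\calO\neq0$. The antisymmetric matrix $\Gamma=2D^{-1}-I$ satisfies $\Gamma(z,w)=\pm\bk{\chi_z\chi_w\calO}/\bk\calO$ for $z\ne w$.
\item (Pfaffian formula.) With consistent signs, $\bk{\chi_{z_1}\cdots\chi_{z_{2j}}}$ is the Pfaffian of the two-point functions.
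\end{itemize}

On the square lattice, $k=\tanh2\beta$ and $s=1/\cosh2\beta$. Denote the corners at $v$ by $v^\nearrow,v^\nwarrow,v^\swarrow,v^\searrow$, and put $a(v)=X(v^\nearrow)$ and $b(v)=X(v^\swarrow)$. Taking $\eps=-1$ exactly between corners of types $\searrow$ and $\nearrow$, equation~\eqref{eq:prop} becomes
\begin{equation}\label{eq:CR}
\begin{aligned}
X(v^\nwarrow)&=k\,a(v-e_1)+s\,b(v)=s\,a(v)+k\,b(v+e_2),\\
X(v^\searrow)&=k\,b(v+e_1)-s\,a(v)=s\,b(v)-k\,a(v-e_2).
\end{aligned}
\end{equation}
Eliminating $b$ shows that $a$ is \textsf{massive harmonic}:
\begin{equation}\label{eq:massive}
a(v)=\frac{ks}2\sum_{v'\sim v}a(v'),\qquad 1-2ks=(k-s)^2\asymp(\beta-\betac)^2.
\end{equation}
The same holds for the other three components.

In the state $\mu^+_\beta$, the function $\Gamma(\cdot,0^\nearrow)$ is bounded, so it can be computed by Fourier transform. Let $g$ have Fourier transform $(2-2ks(\cos t_1+\cos t_2))^{-1}$. Up to signs, the two components are
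\begin{align*}
a(v)&=ks\,\bigl(g(v-e_1)-g(v+e_1)-g(v-e_2)+g(v+e_2)\bigr),\\
b(v)&=2k^2g(v-e_1-e_2)-2s^2g(v).
\end{align*}
Thus $a$ vanishes on the diagonal. Integrating out $t_1-t_2$ produces the symbol of the diagonal Toeplitz determinant of~\cite{MW}. For $m\ge1$, deforming the contour gives
\begin{equation}\label{eq:explicit}
\begin{aligned}
|b(m,m)|&=\Bigl|\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(m-1)t}\sqrt{\frac{1-\kappa e^{it}}{1-\kappa e^{-it}}}\,dt\Bigr|\\
&=\frac{\kappa^{m-1}}\pi\int_0^1t^{m-3/2}\sqrt{\frac{1-\kappa^2t}{1-t}}\,dt\ \ge\ \frac{c\,\kappa^m}{\sqrt{m\min(m,L)}}.
\end{aligned}
\end{equation}

\subsection{Fermions are dominated by spins}

\begin{lemma}\label{lem:one}
Let a ferromagnet be regular in $\La_\ell$, with $\ell\le ML$. If $z$ is a corner at $0$ and $w$ is a corner outside $\La_\ell$, then $|\bk{\chi_z\chi_w}|\le C\ell^{-1/2}$.
\end{lemma}

\begin{proof}
By continuity we may take all couplings in $(0,\infty)$. The function $X=2D^{-1}(\cdot,w)$ propagates everywhere, provided $X(w)$ is read as $1$ at one of the two edges of $w$ and as $-1$ at the other. By orthogonality, there is a function $H$ on vertices and faces such that $H(u)-H(v)=X(v,u)^2$ for every corner.

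Let $u$ be a face other than that of $w$. The signs around $u$ multiply to $-1$, so two consecutive corners of $u$ satisfy $\eps(t,t')X(t)X(t')\le0$. By~\eqref{eq:prop}, $|X(t'')|\ge|X(t)|$. So the face $u'$ across the edge between $t$ and $t'$ has $H(u')\ge H(u)$, with equality only if $X(t)=X(t')=0$. If $H$ is maximal at $u$, repeating this argument shows that $X$ vanishes around $u$, and that $H$ is maximal at all neighboring faces. Hence the maximum of $H$ is attained at the face of $w$. Likewise, the minimum is attained at the vertex of $w$. Thus $H$ has oscillation at most $1$.

Let $q=a^2+b^2\le2$, and let $d(v)$ be the distance from $v$ to $\partial\La_\ell$. It suffices to bound the maximum of $dq$, attained at $v$, say. Fix a small $\theta$. We may assume $d=d(v)\ge\theta^{-2}$, which forces $|k-s|\le C\theta^2$.

Within distance $d/2$ of $v$ we have $q\le2q(v)$. By the gradient estimate for~\eqref{eq:massive}, $a$ and $b$ vary by $O(\theta\sqrt{q(v)})$ within distance $\theta d$ of $v$. There, by~\eqref{eq:CR}, the increments of $H$ between faces in the two diagonal directions are $a(v)^2-b(v)^2$ and $2a(v)b(v)$, up to $O(\theta q(v))$. One of these is at least $q(v)/\sqrt2$ in absolute value. Summing along that direction gives $c\,\theta d\,q(v)\le1$.
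\end{proof}

\begin{lemma}\label{lem:dom}
Let a ferromagnet be regular in two disjoint boxes $\La_{4\ell}(v_1)$ and $\La_{4\ell}(v_2)$, with $1\le\ell\le ML$. Let $z_i$ be a corner at $v_i$, let $S_i=\La_\ell(v_i)$, and let $A$ be an even set of vertices outside the two boxes. Then
\[
|\bk{\chi_{z_1}\chi_{z_2}\sigma_A}|\le C\ell^{-3/4}\bk{\sigma_{v_1}\sigma_{v_2}\sigma_A}\le C\ell^{-5/4}\,\frac{\phi(\calE_A,\ S_1\lra S_2)}{\bk{\sigma_{v_1}\sigma_{v_2}}}.
\]
\end{lemma}

\begin{proof}
\emph{First inequality.} Choose a disorder line that crosses the boundary of each box once. In the high-temperature expansion, fix the edges outside the two boxes. The remaining sum factorizes over the boxes. So it suffices to prove the following in $\La_{4\ell}$ with free boundary condition: for every odd set $A'$ of boundary vertices and every corner $z$ at $0$,
\begin{equation}\label{eq:onebox}
|\bk{\chi_z\sigma^*_{\rm out}\sigma_{A'}}|\le C\ell^{-3/8}\bk{\sigma_0\sigma_{A'}},
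\end{equation}
where ``out'' is the outer face.

Apply the random-cluster expansion to the edges not in $\La_\ell$. The correlation on the left becomes the $\phi$-average of the same correlation in the ferromagnet where open edges have $J=\infty$ and closed edges have $J=0$. There, spins in one cluster agree up to a fixed sign. We may therefore replace $A'$ by a set containing one of its points from each cluster in which it has an odd number of points.

The correlation vanishes unless all these clusters reach $\La_\ell$. In that case, the event $\calE'$ occurs that $\calE_{A'\cup\{0\}}$ holds once all edges of $\La_{2\ell}$ are opened. Moreover, the number of these clusters is at most the number $N_{\rm cr}$ of clusters crossing $\La_{2\ell}\setminus\La_\ell$.

For $v\in A'$, the product $\sigma_v\sigma^*_{\rm out}$ is a fermion. Expand the Pfaffian along $z$. Each term is a two-point function, bounded by Lemma~\ref{lem:one}, times a correlation bounded by $1$. With~\eqref{eq:ncr}, the left side of~\eqref{eq:onebox} is thus at most
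\[
C\ell^{-1/2}\phi(N_{\rm cr};\calE')\le C\ell^{-1/2}\phi(\calE').
\]
With probability at least $c\ell^{-1/8}$, the origin is connected to an open circuit in $\La_{3\ell}\setminus\La_{2\ell}$. Together with $\calE'$, this implies $\calE_{A'\cup\{0\}}$. The FKG inequality now gives~\eqref{eq:onebox}.

\smallskip
\emph{Second inequality.} Let $\calE''$ be the event that $\calE_{A\cup\{v_1,v_2\}}$ holds once all edges of $S_1$ and $S_2$ are opened. Each $v_i$ must be connected to $\partial S_i$, so~\eqref{eq:arm} gives
\[
\bk{\sigma_{v_1}\sigma_{v_2}\sigma_A}\le C\ell^{-1/4}\phi(\calE''),\qquad\bk{\sigma_{v_1}\sigma_{v_2}}\le C\ell^{-1/4}\phi(S_1\lra S_2).
\]
Suppose that $\calE''$ occurs, that $S_1\lra S_2$, and that each $S_i$ is surrounded by an open circuit in $\La_{2\ell}(v_i)$. Opening $S_1$ and $S_2$ then changes no connection between points of $A$, and puts $v_1$ and $v_2$ in one cluster. Hence $\calE_A$ occurs. By FKG,
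\[
c\,\phi(\calE'')\,\phi(S_1\lra S_2)\le\phi(\calE_A,\ S_1\lra S_2).\qedhere
\]
\end{proof}

Given $\rho\ge20$ and a center $y$, two corners form a \textsf{$\rho$-pair} if they lie in $\La_{7\rho}(y)\setminus\La_{2\rho}(y)$, at $\ell^\infty$-distance at least $\rho$ from each other. Suppose that a ferromagnet is regular in the annulus $\La_{8\rho}(y)\setminus\La_\rho(y)$, with $\rho\le ML$. Let $\calO$ be $\sigma_A$ or $\sigma^*_A$, where $A$ avoids the interior of this annulus and $\bk\calO>0$. Then
\begin{equation}\label{eq:apriori}
|\Gamma(z,w)|\le C/\rho\qquad\text{for all $\rho$-pairs }(z,w).
\end{equation}
Indeed, apply Lemma~\ref{lem:dom} with $\ell=\rho/10$ to the ferromagnet or to its dual. The crossing estimates, \eqref{eq:arm} and FKG give $\bk{\sigma_{v_1}\sigma_{v_2}}\ge c\rho^{-1/4}$.

\subsection{Fermions near a branch point}

For a corner $z$, let $|z|$ be $1$ plus its distance to the origin.

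\begin{lemma}\label{lem:branch}
The constant $\eps_0$ can be chosen so that the following holds. Let $\rho\ge20$ and $8\rho\le L$. Let $Q(z,w)$ be antisymmetric, and propagate in $\La_{8\rho}$ in each variable for the weights encoding $\sigma_0\sigma_\partial$. If $|Q|\le1$ on $\rho$-pairs, then
\[
|Q(z,w)|\le C\bigl(\sqrt{|z|/|w|}+\sqrt{|w|/|z|}\bigr)\qquad\text{for }z,w\text{ in }\La_\rho.
\]
\end{lemma}

\begin{proof}
Let $o=0^\nearrow$, and let $R$ be $4\rho$ or $7\rho$. Let $X$ propagate for these weights, with $|X|\le1$ on $\La_R\setminus\La_{R-\rho}$. We first show that, for $z$ in $\La_\rho$,
\begin{equation}\label{eq:spinor}
|X(z)|\le C|X(o)|\,|z|^{-1/2}+C\sqrt{|z|/\rho},\qquad|X(o)|\le C\sqrt\rho.
\end{equation}

View $X$ as a two-valued solution of~\eqref{eq:CR} that changes sign around the vertex $0$. The derivation of~\eqref{eq:massive} at $v$ uses a circuit of corners that surrounds no vertex other than $v$. So $a$ and $b$ are massive harmonic on the double cover at every $v\ne0$.

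Split $a=a^++a^-$ into its symmetric and antisymmetric parts under reflection in the diagonal. We use the lift of the reflection that fixes the points above $\{(j,j):j\ge0\}$. Then $a^-$ vanishes on this half-line, while $a^+$ vanishes on $\{(j,j):j<0\}$.

Let $h$ be massive harmonic in $\La_R$ slit along $\{(j,j):j\le0\}$, equal to $1$ at the tip and to $0$ on the rest of the boundary. The Beurling estimate gives
\[
|a^-(v)|+|a^+(v)-a(0)h(v)|\le C\sqrt{(1+|v|)/\rho}.
\]
Without mass, $h(v)\le C(1+|v|)^{-1/2}$ everywhere, and $h(v)\ge c\rho^{-1/2}$ at the point $v=(R-\rho/2,R-\rho/2)$. For these random walk estimates, see~\cite{LL} and \cite[Section~3]{CHI}. The mass lowers $h$ by at most $C(\beta-\betac)^2\rho^{3/2}\le C\eps_0^2\rho^{-1/2}$, so both bounds persist if $\eps_0$ is small. This proves the second bound in~\eqref{eq:spinor}, and the first one for the component $a$.

The same argument gives the first bound for $b$, with $|b(0)|$ in place of $|a(0)|$. To control $b(0)$, use~\eqref{eq:CR} to go from $b(0)$ to $b(1,1)$, once through $b(e_1)$ and once through $b(e_2)$. The two routes pass on opposite sides of the vertex $0$. So $k^2b(1,1)$ equals both $s^2b(0)$ and $-s^2b(0)$, up to linear combinations of the values of $a$ at $0$ and its neighbors. Hence $|b(0)|\le C|a(0)|+C\rho^{-1/2}$. The last two components are given by~\eqref{eq:CR}, and~\eqref{eq:spinor} follows.

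We now apply~\eqref{eq:spinor} with $R=7\rho$ in the first variable of $Q$, and with $R=4\rho$ in the second. First, $|Q(o,w)|\le C\sqrt\rho$ for $w$ in $\La_{4\rho}\setminus\La_{3\rho}$. Since $Q(o,o)=0$, it follows that $|Q(o,w)|\le C\sqrt{|w|}$ for $w$ in $\La_\rho$. For such $w$, and for $z$ in $\La_{7\rho}\setminus\La_{6\rho}$, we also have $|Q(z,w)|\le C\sqrt{\rho/|w|}$. One more application of~\eqref{eq:spinor} in $z$ completes the proof.
\end{proof}

\subsection{Cross-ratios of partition functions}

Let $x^{00}$ be real weights on $G_n$. Obtain $x^{10}$ by an \textsf{outer modification}, made outside $\La_{8\rho}(y)$. Obtain $x^{01}$ by an \textsf{inner modification}, made in $\La_{\rho+1}(y)$. Let $x^{11}$ carry both. Write $P_{ij}$, $D_{ij}$, $\Gamma_{ij}$ for the corresponding objects, and $D=D_{00}$. Assume that $P_{00}P_{10}P_{01}\ne0$, and set
\[
Q_1=\Gamma_{10}-\Gamma_{00},\qquad Q_2=\Gamma_{01}-\Gamma_{00}.
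\]
Let $V_1=D-D_{10}$ and $V_2=D-D_{01}$. The resolvent identity gives $DQ_1=2V_1D_{10}^{-1}$ and $Q_1D=2D_{10}^{-1}V_1$, and similarly for $Q_2$.

Let $\Pi,\Pi'$ be the projections on the corners of two boxes that avoid the outer modification. Then $\Pi DQ_1=0$ and $Q_1D\Pi'=0$. This yields the mean-value formula
\begin{equation}\label{eq:cauchy}
\Pi Q_1\Pi'=D^{-1}[D,\Pi]\,Q_1\,[\Pi',D]D^{-1}.
\end{equation}

\begin{lemma}\label{lem:cross}
Suppose that $|Q_1|\le\delta/\rho$ and $|Q_2|\le C/\rho$ on $\rho$-pairs, with $\delta\le C$. Then the \textsf{cross-ratio} satisfies
\[
\Bigl|\frac{P_{11}P_{00}}{P_{10}P_{01}}\Bigr|=1+O(\delta).
\]
\end{lemma}

\begin{proof}
We have $D_{11}=D-V_1-V_2=D_{10}D^{-1}D_{01}-V_1D^{-1}V_2$. In the Kac--Ward formula for the cross-ratio, the factors $1+x_e^2$ cancel. Therefore
\[
\Bigl(\frac{P_{11}P_{00}}{P_{10}P_{01}}\Bigr)^2=\frac{\det D_{11}\det D}{\det D_{10}\det D_{01}}=\det\bigl(I-\tfrac14Q_1DQ_2D\bigr).
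\]
Let $\Pi$ and $\Pi'$ project on $\La_{3\rho}(y)$ and $\La_{5\rho}(y)$. Since $DQ_2=\Pi DQ_2$ and $Q_1D\Pi=0$, we have $Q_1DQ_2=Q_1[\Pi,D]Q_2$. Likewise $Q_2DQ_1=-Q_2[\Pi',D]Q_1$. By cyclicity, the determinant equals $\det(I+T)$, where
\[
T=\tfrac14[\Pi,D]\,Q_2\,[\Pi',D]\,Q_1.
\]
Each commutator has bounded norm and is supported on $O(\rho)$ corners. By cyclicity again, we may restrict $Q_1$ and $Q_2$ to these corners, so that only $\rho$-pairs occur. The restrictions have Hilbert--Schmidt norms $O(\delta)$ and $O(1)$. Hence $T$ has trace norm $\|T\|_1=O(\delta)$, and $|\det(I+T)-1|\le e^{\|T\|_1}-1=O(\delta)$.
\end{proof}

\end{document}
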